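\documentclass[tbtags,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{identity}[theorem]{Identity}

\newcommand{\La}{\Lambda}
\newcommand{\Lmin}{\Lambda_{\mathrm{min}}}
\newcommand{\cmin}{c^{\mathrm{min}}}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\langle\!\langle}
\newcommand{\RR}{\rangle\!\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Normalization of the Jack polynomials in superspace]
{A short proof of the normalization formula for the Jack polynomials in superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lapointe, Le Borgne and Nadeau on the
coefficient of the minimal monomial in a Jack polynomial in superspace, which
determines the norm of that polynomial. A product of Cherednik operators turns
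this coefficient into the coefficient of a squarefree monomial in a single
non-symmetric Jack polynomial, where it can be read off. No involution or
identity on partitions is needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider polynomials over $\mathbb Q(\alpha)$ in commuting variables
$x_1,\dots,x_N$ and anticommuting variables $\theta_1,\dots,\theta_N$, the two
families commuting with each other. A permutation $w\in S_N$ acts by the
substitution $\K_w:(x_i,\theta_i)\mapsto(x_{w(i)},\theta_{w(i)})$, and the
invariants are the symmetric functions in superspace. Their natural labels are
the superpartitions
\[
\La=(\La^a;\La^s)=(\La_1,\dots,\La_m;\La_{m+1},\dots,\La_N),
\]
that is, the integer sequences with $\La_1>\dots>\La_m\ge0$ and
$\La_{m+1}\ge\dots\ge\La_N\ge0$. One calls $n=\sum_i\La_i$ the degree of $\La$
and $m$ its fermionic degree. The length $\ell(\La)$ is $m$ plus the number of
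non-zero entries of $\La^s$. If $m_i(\La^s)$ denotes the multiplicity of $i$ in
$\La^s$, the monomial basis is
\[
m_\La=\frac1{f_{\La^s}}\sum_{w\in S_N}
\K_w\bigl(\theta_1\cdots\theta_m\,x_1^{\La_1}\cdots x_N^{\La_N}\bigr),
\qquad f_{\La^s}=\prod_{i\ge0}m_i(\La^s)!\,.
\]
Throughout, we put
\[
M=\binom m2,\qquad \ell_{n,m}=n-M,\qquad
\Lmin=(m-1,\dots,1,0\,;1^{\ell_{n,m}}).
\]

Our subject is the coefficient $\cmin_\La(\alpha)$ of $\ell_{n,m}!\,m_{\Lmin}$
in the Jack polynomial in superspace $J_\La$. It matters because it determines
the norm of $J_\La$. Namely, for the scalar product that makes the power sums
in superspace orthogonal, with squared norms
$\alpha^{\ell(\La)}\prod_{i\ge1}i^{m_i(\La^s)}m_i(\La^s)!$, Desrosiers, Lapointe
and Mathieu \cite{DLM2} showed that
\begin{equation}\label{norm}
\LL J_\La\,|\,J_\Omega\RR_\alpha=\delta_{\La,\Omega}\,\alpha^{m+\ell_{n,m}}\,
\frac{\cmin_\La(\alpha)}{\cmin_{\La'}(1/\alpha)}\,,
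\end{equation}
where $\La'$ is the conjugate superpartition. (We omit the global sign $(-1)^M$
that is often included in the scalar product.) They also conjectured a product
formula for $\cmin_\La(\alpha)$, stated below as Proposition~\ref{main}. Its
case $m=0$ is due to Stanley \cite{St}.

Lapointe, Le Borgne and Nadeau \cite{LLN} proved the conjecture. They write
$\cmin_\La(\alpha)$ as a signed sum over the tableaux of Knop and Sahi \cite{KS}
and reduce it to an identity on partitions, using in all three sign-reversing
involutions and a determinant evaluation. A second approach \cite{DLM3},
extended to the Macdonald case in \cite{GL}, goes through vanishing conditions
for Pieri coefficients, column recursions and two evaluation formulas. One can
also recover $\cmin_\La(\alpha)$ from the large $N$ behavior of the evaluation
at $(1,\dots,1)$ of Jack polynomials with prescribed symmetry, found by Dunkl
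\cite{Du} and by Forrester, McAnally and Nikoyalevsky \cite{FMN}.

Our proof takes $N=m+n$, applies the product of Cherednik operators
$\prod_{i<j\le m}(\xi_i-\xi_j-1)$, and computes the coefficient of
$x_{m+1}\cdots x_N$ in two ways. The idea of undoing an antisymmetrization with
such an operator is taken from \cite{FMN}, which simplifies \cite{Du} and traces
the operator to Opdam. What we add is the use of a squarefree coefficient in
place of the value at $(1,\dots,1)$. The argument of \cite{FMN} requires a study
of orders of vanishing at that point, the evaluation of the non-symmetric
polynomials, and the separate determination of two normalizing constants. Here
one computation on monomials (Lemma~\ref{width}) leads to an exact formula,
constant included, and the only tableaux left to count have no repeated letter.
The closing count and comparison of hook-lengths (Section~\ref{sechooks})
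follow \cite[Lemmas 5 and 6]{LLN} and the proof of \cite[Theorem 4.8]{KS}; we
carry them out in full.

The identity on partitions of \cite{LLN} plays no role in the proof. Since it
has an interest of its own, the appendix gives a short independent proof of it.

\section{Definitions}

Everything that the proof takes from the literature is stated in this section.

\subsection{Superpartitions}

To draw the diagram $D[\La]$, represent each entry of $\La$ by a left-justified
row with that many cells, and append a circle to the $m$ rows coming from
$\La^a$. The rows are stacked by weakly decreasing number of cells, a circled
row being placed above the other rows with as many cells. Circles are not
counted as cells. Transposing $D[\La]$ gives the diagram of $\La'$.

\subsection{Non-symmetric Jack polynomials}

Let $K_{ij}$ exchange $x_i$ and $x_j$, and put $K_i=K_{i,i+1}$ and
$\partial_{ij}=(x_i-x_j)^{-1}(1-K_{ij})$. The Cherednik operators
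\begin{equation}\label{xi}
\xi_i=\alpha x_i\frac{\partial}{\partial x_i}
+\sum_{j<i}\partial_{ij}\,x_j+\sum_{j>i}x_j\,\partial_{ij}
\qquad(1\le i\le N)
\end{equation}
commute with one another and satisfy \cite[Section 3]{KS}
\begin{equation}\label{hecke}
\xi_iK_i=K_i\xi_{i+1}+1,\qquad \xi_{i+1}K_i=K_i\xi_i-1,\qquad
\xi_jK_i=K_i\xi_j\quad(j\ne i,i+1).
\end{equation}
Their monic joint eigenfunctions are the non-symmetric Jack polynomials
$E_\eta$ of Opdam \cite{Op}, indexed by $\eta\in\mathbb Z_{\ge0}^N$ and
homogeneous of degree $\sum_i\eta_i$. By \cite[Corollary 3.2]{KS},
\begin{equation}\label{eigen}
\xi_iE_\eta=\bar\eta_iE_\eta,\qquad \bar\eta_i=\alpha\eta_i+1-\rho(i),
\end{equation}
where $\rho(i)=1+\#\{k<i:\eta_k\ge\eta_i\}+\#\{k>i:\eta_k>\eta_i\}$. Thus
$\rho(i)$ is the position of $\eta_i$ once $\eta$ is sorted decreasingly, equal
entries being kept in their order.

The cells of $\eta$ are the pairs $s=(i,j)$ with $1\le j\le\eta_i$. For such a
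cell put
\begin{align*}
l_\eta(s)&=\#\{k<i: j-1\le\eta_k<\eta_i\}+\#\{k>i: j\le\eta_k\le\eta_i\},\\
d_\eta(s)&=\alpha(\eta_i-j+1)+l_\eta(s)+1.
\end{align*}
A filling $T$ of these cells with letters from $\{1,\dots,N\}$ is
\emph{$0$-admissible} if
\begin{enumerate}
\item the letters in each column are distinct;
\item $T(i,j)\ne T(k,j-1)$ whenever $k<i$ and both cells exist;
\item $T(i,1)\ge i$ for each cell $(i,1)$.
\end{enumerate}
A cell $(i,j)$ is \emph{$0$-critical} if $j>1$ and $T(i,j)=T(i,j-1)$, or if
$j=1$ and $T(i,1)=i$. The formula of Knop and Sahi \cite[Theorem 5.1]{KS} reads
\begin{equation}\label{tableaux}
\Bigl(\prod_{s\in\eta}d_\eta(s)\Bigr)E_\eta
=\sum_{T\ 0\text{-admissible}}\ \prod_{s\ 0\text{-critical}}d_\eta(s)\
\prod_{s\in\eta}x_{T(s)}.
\end{equation}

\subsection{Jack polynomials in superspace}

As in \cite{LLN}, we define $J_\La$ by the following formula of \cite{DLM1}:
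\begin{equation}\label{defJ}
J_\La=\frac{(-1)^M}{f_{\La^s}}\sum_{w\in S_N}
\K_w\bigl(\theta_1\cdots\theta_m\,E_{\tilde\La}\bigr),\qquad
\tilde\La=(\La_m,\dots,\La_1,\La_N,\dots,\La_{m+1}).
\end{equation}
The coefficient of $m_\Omega$ in $J_\La$ is the same for all
$N\ge\max(\ell(\La),\ell(\Omega))$, superpartitions being padded with zeros
\cite{DLM1}. This is why $N$ does not appear in the notation
$\cmin_\La(\alpha)$.

\section{The main result}

For a cell $s$ of $D[\La]$, let $a_\La(s)$ count the cells and circles to its
right, let $\ell_\La(s)$ count the cells below it, and put
\[
h_\La(s)=\alpha\,a_\La(s)+\ell_\La(s)+1.
\]
Discard the cells whose row and column both contain a circle, and call
$\La^\circ$ the set of remaining cells.

\begin{proposition}\label{main}
For every superpartition $\La$,
\[
\cmin_\La(\alpha)=\prod_{s\in\La^\circ}\frac1{h_\La(s)}\,.
\]
\end{proposition}

Together with \eqref{norm}, this gives the norm of $J_\La$ in closed form. As
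an example, take $\La=(3,0;2,1,1)$. Only the top left cell is discarded, and the
values of $h_\La$ are as follows:
\[
\newcommand{\cell}[1]{\framebox[3.3em]{\strut$#1$}}
\setlength{\arraycolsep}{0pt}
\begin{array}{cccc}
\cell{\ }&\cell{2\alpha+2}&\cell{\alpha+1}&\ \bigcirc\\
\cell{\alpha+3}&\cell{1}\\
\cell{2}\\
\cell{1}\\
\bigcirc
\end{array}
\qquad
\cmin_\La(\alpha)=\frac1{2(2\alpha+2)(\alpha+1)(\alpha+3)}\,.
\]

\section{Proof of Proposition~\ref{main}}

We take $N=m+n$ and write $\eta=\tilde\La$. We rename the last $n$ variables
$y_j=x_{m+j}$, and set $y_I=\prod_{j\in I}y_j$ for $I\subseteq\{1,\dots,n\}$.
The coefficient of a monomial $u$ in a polynomial $f$ is written $[u]f$.

Let $G$ be the coefficient of $\theta_1\cdots\theta_m$ in $J_\La$. By
\eqref{defJ},
\begin{equation}\label{G}
G=\frac{(-1)^M}{f_{\La^s}}\sum_{w\times v\in S_m\times S_n}
\sgn(w)\,\K_{w\times v}E_\eta .
\end{equation}
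This polynomial is homogeneous of degree $n$, antisymmetric in $x_1,\dots,x_m$
and symmetric in $y_1,\dots,y_n$. The definition of $\cmin_\La(\alpha)$
therefore gives
\begin{equation}\label{coefG}
\bigl[x_{w(1)}^{m-1}x_{w(2)}^{m-2}\cdots x_{w(m)}^{0}\,y_I\bigr]G
=\sgn(w)\,\ell_{n,m}!\,\cmin_\La(\alpha)
\qquad(w\in S_m,\ |I|=\ell_{n,m}).
\end{equation}

\subsection{Reduction to a squarefree coefficient}

Define
\[
\varepsilon(f)=[y_1\cdots y_n]f,\qquad
\Pi=\prod_{1\le i<j\le m}(\xi_i-\xi_j-1).
\]
We compute $\varepsilon(\Pi G)$ first from \eqref{G} and then from
\eqref{coefG}.

\begin{lemma}\label{sign}
For $w\times v\in S_m\times S_n$ we have
$\varepsilon\,\Pi\,\K_{w\times v}=\sgn(w)\,\varepsilon\,\Pi$.
\end{lemma}

\begin{proof}
It suffices to treat the generators $K_i$ with $i\ne m$. They fix
$y_1\cdots y_n$, so $\varepsilon K_i=\varepsilon$. If $i>m$, then $K_i$ commutes
with $\Pi$ and we are done. If $i<m$, write $\Pi=(\xi_i-\xi_{i+1}-1)\Pi'$, where
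$\Pi'$ is symmetric in $\xi_i$ and $\xi_{i+1}$. By \eqref{hecke}, $K_i$ commutes
with $\xi_i+\xi_{i+1}$, with $\xi_i\xi_{i+1}$ and with the other $\xi_j$, hence
with $\Pi'$. Again by \eqref{hecke},
\[
\varepsilon\,(\xi_i-\xi_{i+1}-1)K_i
=\varepsilon\,\bigl(K_i(\xi_{i+1}-\xi_i)+2-K_i\bigr)
=-\varepsilon\,(\xi_i-\xi_{i+1}-1).\qedhere
\]
\end{proof}

The $m!\,n!$ terms of \eqref{G} thus contribute equally to
$\varepsilon(\Pi G)$. Using \eqref{eigen}, and distributing $(-1)^M$ over the
$M$ factors of $\Pi$, we get
\begin{equation}\label{first}
\varepsilon(\Pi G)=m!\,n!\;\frac{\varepsilon(E_\eta)}{f_{\La^s}}
\prod_{1\le k<i\le m}(\bar\eta_i-\bar\eta_k+1).
\end{equation}

For the second computation, let $W_k$ be the span of the monomials that involve
at most $k$ of the variables $y_1,\dots,y_n$.

\begin{lemma}\label{width}
Let $i\le m$ and $f\in W_k$. Then $\xi_if\in W_{k+1}$. Moreover, if $u$ is a
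monomial in $x_1,\dots,x_m$ and $|I|=k+1$, then
\[
[u\,y_I]\,\xi_if=\sum_{j\in I}\,[x_iu\,y_{I\setminus\{j\}}]\,f .
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is a monomial; let $p$ be its degree in $x_i$. The only
terms of \eqref{xi} that involve the $y$'s are the operators
$y_j\partial_{i,m+j}$. Such an operator changes only the exponents of $x_i$ and
$y_j$, so it sends $f$ into $W_k$ if $y_j$ divides $f$. For the other $j$ we use
$y_j(x_i^p-y_j^p)/(x_i-y_j)=\sum_{q=1}^px_i^{p-q}y_j^q$, and obtain
\[
\xi_if\equiv\sum_{j\,:\,y_j\nmid f}\ \sum_{q=1}^p\,(y_j/x_i)^q f \pmod{W_k}.
\]
Every term on the right lies in $W_{k+1}$. The term indexed by $(j,q)$ equals
$u\,y_I$ exactly when $j\in I$, $q=1$ and $f=x_iu\,y_{I\setminus\{j\}}$.
\end{proof}

By antisymmetry, the exponents of $x_1,\dots,x_m$ in any monomial of $G$ are
distinct. They add up to at least $M$, so $G\in W_{n-M}$. By
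Lemma~\ref{width}, a product of fewer than $M$ factors taken from
$\xi_1,\dots,\xi_m$ sends $G$ into $W_{n-1}$, on which $\varepsilon$ vanishes.
Hence in $\varepsilon(\Pi G)$ we may replace $\Pi$ by its part of degree $M$,
\[
\prod_{1\le i<j\le m}(\xi_i-\xi_j)
=\sum_{w\in S_m}\sgn(w)\,\xi_{w(1)}^{m-1}\cdots\xi_{w(m)}^{0}.
\]
Applying Lemma~\ref{width} $M$ times, with $k=n-1,\dots,n-M$, gives
\[
\varepsilon\bigl(\xi_{w(1)}^{m-1}\cdots\xi_{w(m)}^{0}\,G\bigr)
=\sum_{(j_1,\dots,j_M)}
\bigl[x_{w(1)}^{m-1}\cdots x_{w(m)}^{0}\,
y_{\{1,\dots,n\}\setminus\{j_1,\dots,j_M\}}\bigr]G ,
\]
where the sum runs over the $n!/\ell_{n,m}!$ sequences of $M$ distinct elements
of $\{1,\dots,n\}$. By \eqref{coefG} this sum is
$\sgn(w)\,n!\,\cmin_\La(\alpha)$. Therefore
$\varepsilon(\Pi G)=m!\,n!\,\cmin_\La(\alpha)$, and comparison with
\eqref{first} yields
\begin{equation}\label{reduction}
\cmin_\La(\alpha)=\frac{\varepsilon(E_\eta)}{f_{\La^s}}
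\prod_{1\le k<i\le m}(\bar\eta_i-\bar\eta_k+1).
\end{equation}

\subsection{The hook-lengths}\label{sechooks}

We read $\varepsilon(E_\eta)$ from \eqref{tableaux}. The relevant fillings use
each of the letters $m+1,\dots,N$ exactly once, so conditions (1) and (2) of
$0$-admissibility hold automatically, as does (3) in the first $m$ rows. Let $r$
be the number of non-zero entries of $\La^s$. They form the last $r$ rows of
$\eta$, and (3) forces $T(i,1)=i$ successively for $i=N,N-1,\dots,N-r+1$. The
other $n-r$ letters can be placed freely, and the $r$ forced cells are the only
$0$-critical ones. Hence
\[
\varepsilon(E_\eta)=\frac{(n-r)!}{\prod_{s\in\eta^\flat}d_\eta(s)}\,,
\]
where $\eta^\flat$ is the set of cells of $\eta$ other than the cells $(i,1)$
with $i>m$. Since $m_0(\La^s)=n-r$, equation \eqref{reduction} becomes
\begin{equation}\label{product}
\cmin_\La(\alpha)=\frac{\prod_{1\le k<i\le m}(\bar\eta_i-\bar\eta_k+1)}
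{\prod_{p\ge1}m_p(\La^s)!\ \prod_{s\in\eta^\flat}d_\eta(s)}\,.
\end{equation}
This is already a product formula, and the next lemma identifies it with that
of Proposition~\ref{main}.

\begin{lemma}\label{hooks}
We have
\[
\prod_{p\ge1}m_p(\La^s)!\ \prod_{s\in\eta^\flat}d_\eta(s)
=\prod_{1\le k<i\le m}(\bar\eta_i-\bar\eta_k+1)\ \prod_{s\in\La^\circ}h_\La(s).
\]
\end{lemma}

\begin{proof}
Moving row $i$ of $\eta$ to position $\rho(i)$, for all $i$, produces $D[\La]$,
and the first $m$ rows become the circled ones. We use this to name the cells
of $D[\La]$ by their coordinates in $\eta$. Then
\begin{equation}\label{leg}
\ell_\La(i,j)=\#\{k: j\le\eta_k<\eta_i\}+\#\{k>i:\eta_k=\eta_i\}.
\end{equation}

\emph{Rows $i\le m$.} For $s=(i,j)$ we have $a_\La(s)=\eta_i-j+1$, so
\eqref{leg} gives
\[
d_\eta(s)=h_\La(s)+\#\{k<i:\eta_k=j-1\}.
\]
As $\eta_1<\dots<\eta_m$, the last term is the number of circles in column $j$.
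Thus $d_\eta(s)=h_\La(s)$ if $s\in\La^\circ$. The other cells are the cells
$s=(i,\eta_k+1)$ with $k<i$. The column of such a cell ends with the circle in
row $\rho(k)$ of $D[\La]$, so $\ell_\La(s)=\rho(k)-\rho(i)-1$ and
\[
d_\eta(s)=h_\La(s)+1=\alpha(\eta_i-\eta_k)+\rho(k)-\rho(i)+1
=\bar\eta_i-\bar\eta_k+1 .
\]

\emph{Rows $i>m$.} All their cells lie in $\La^\circ$, and
$a_\La(i,j)=\eta_i-j$. Here $\eta_k<\eta_i$ implies $k<i$, so \eqref{leg} gives
$d_\eta(i,j+1)=h_\La(i,j)$ for $1\le j<\eta_i$. This matches the remaining cells
of $\eta^\flat$ with the remaining cells of $\La^\circ$, except for the last
cell of each of these rows. On the last cells of the $m_p(\La^s)$ rows of length
$p$, the values of $h_\La$ are $1,2,\dots,m_p(\La^s)$, which accounts for the
factorials.
\end{proof}

Proposition~\ref{main} follows from \eqref{product} and Lemma~\ref{hooks}. \qed

\appendix
\section{A short proof of the identity on partitions}

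Nothing above depends on this appendix. Fix $m\ge1$ and
$\gamma\in\{0,1\}^{m-1}$, and put $r_j=\gamma_1+\dots+\gamma_j$, with $r_0=0$.
Let $a_1,\dots,a_m,b_1,\dots,b_{m-1}$ be indeterminates, subject to
$b_j=1-a_{r_j}$ whenever $\gamma_j=1$. Call a partition $\lambda$ with $k\le m$
parts \emph{allowed} if $r_{j-1}<\lambda_j\le m$ for all $j\le k$, and give it
the weight
\[
\wt(\lambda)=\prod_{j<k\,:\ \lambda_j=\lambda_{j+1}}(a_{\lambda_j}+b_j).
\]
Let $\mathcal V_\gamma$ consist of the tuples
$(\lambda^{(1)},\dots,\lambda^{(m)})$ of allowed partitions in which
$\lambda^{(k)}$ has $k$ parts and, for each $j$, the numbers
$\lambda^{(j)}_j,\dots,\lambda^{(m)}_j$ are distinct.

\begin{identity}[{\cite[Identity 10]{LLN}}]
We have
\[
\sum_{\mathcal V_\gamma}\sgn[\lambda^{(1)}_1,\dots,\lambda^{(m)}_1]\,
\prod_{k=1}^m\wt(\lambda^{(k)})=\prod_{1\le j<i\le m}(a_i+1-a_j).
\]
\end{identity}

\begin{proof}
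The first step is that of \cite{LLN}. View an allowed partition with $k$ parts
as a path $(1,\lambda_1)\to\dots\to(k,\lambda_k)\to t_k$, where $t_1,\dots,t_m$
are sinks. The left side is then the signed weight of the vertex-disjoint
families of paths from $(1,1),\dots,(1,m)$ to the sinks. By the
Lindstr\"om--Gessel--Viennot lemma \cite{Li,GV} it equals
$\det(v_0,\dots,v_{m-1})$, where the $p$-th entry of the column $v_k$ is the
total weight of the allowed partitions with $k+1$ parts and first part $p$.

Let $A$ be the lower triangular matrix with diagonal $a_1,\dots,a_m$ and all
entries below the diagonal equal to $1$. Let $u_r$ be the column made of $r$
zeros followed by $m-r$ ones. For a partition with $k+1$ parts, the bound
$\lambda_{k+1}>r_k$ implies the lower bounds on the other parts, so
\begin{equation}\label{vk}
v_k=(A+b_1)\cdots(A+b_k)\,u_{r_k}.
\end{equation}
The $r$-th column of $A-a_r$ is $u_r$. This says that
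$(A-a_r)(u_{r-1}-u_r)=u_r$, or $(A+1-a_r)u_r=(A-a_r)u_{r-1}$. By induction,
\begin{equation}\label{zr}
z_r:=\prod_{j=1}^r(A+1-a_j)\,u_r=\prod_{j=1}^r(A-a_j)\,u_0 .
\end{equation}
The factors $A+1-a_j$ with $j\le r_k$ all occur in \eqref{vk}. So by \eqref{zr},
each of $v_k$ and $z_k$ is obtained by applying to $u_0$ a monic polynomial of
degree $k$ in $A$. Column operations now give
\[
\det(v_0,\dots,v_{m-1})=\det(u_0,Au_0,\dots,A^{m-1}u_0)=\det(z_0,\dots,z_{m-1}).
\]
By the definition of $z_r$, its first $r$ entries vanish and the next one is
$\prod_{j\le r}(a_{r+1}+1-a_j)$. The last matrix is therefore triangular, with
the required determinant.
\end{proof}

\end{document}
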